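\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\NN}{\mathcal N}
\newcommand{\KK}{\mathcal K}
\newcommand{\OT}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\EE}{\mathcal E}
\newcommand{\cc}{\mathbf c}
\newcommand{\eps}{\varepsilon}
\newcommand{\hw}{\widehat w}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\nor}[1]{\vert\!\vert\!\vert#1\vert\!\vert\!\vert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title[The inhomogeneous Muskat problem without separation]{The inhomogeneous Muskat problem without separation from the permeability jump}
\author{Claude}
\date{Autonomous unpublished manuscript}

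\begin{document}

\begin{abstract}
We study the interface between two fluids with different densities and viscosities in a porous medium of variable permeability. Under the Rayleigh--Taylor condition we prove local existence and uniqueness in every dimension, for a permeability that is only Dini continuous in the region where the interface moves. The interface may start in contact with a jump of the permeability, provided that it moves away from it. In the plane we show that the Dini condition cannot be weakened and that the opposite direction of motion rules out solutions.
\end{abstract}

\maketitle

\section{Introduction}

Two immiscible incompressible fluids fill the porous medium $\D=\T^d\times\R$, where $\T=\R/2\pi\mathbb Z$ and $d\ge1$. Their velocity $u$ and pressure $p$ obey Darcy's law
\begin{equation}\label{darcy}
\mu\,\kappa^{-1}u=-\nabla p-g\rho\,e,\qquad \nabla\cdot u=0 .
\end{equation}
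Here $e$ is the upward unit vector and $g>0$ is gravity. The permeability $\kappa$ is a measurable field of symmetric matrices with $C^{-1}I\le\kappa\le CI$. The viscosity and the density take constant values $(\mu^1,\rho^1)$ above an interface $\Gamma$ and $(\mu^2,\rho^2)$ below it, with $\mu^1,\mu^2>0$. The interface is the image of a $C^1$ embedding $z:\T^d\to\D$ such that $z(\alpha)-(\alpha,0)$ is periodic. It need not be a graph. For $d=1$, being an embedding is the arc-chord condition.

By the Lax--Milgram theorem, each interface determines a unique $u\in L^2(\D)$ that solves \eqref{darcy} with $p\in H^1_{\rm loc}(\D)$. Let $\nu$ be the unit normal pointing into the upper fluid, and let $V=u\cdot\nu$ be the normal trace of $u$ on $\Gamma$. It satisfies $\int_\Gamma V=0$. A \emph{solution} of the Muskat problem is a family of interfaces $\Gamma(t)$, with $z\in C^1(\T^d\times[0,T])$, such that
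\begin{equation*}
(P)\qquad z_t\cdot\nu=V,\qquad \Gamma(0)=\Gamma_0 .
\end{equation*}
Solutions that differ only by their parametrization are identified. We write $u_0$ and $V_0$ for the initial values of $u$ and $V$.

The basic example is a step permeability, equal to $\kappa^2$ in a fixed region $\Omega_3$ and to $\kappa^1$ outside it. We write $\Sigma=\partial\Omega_3$. For an interface that stays out of $\Omega_3$, the Rayleigh--Taylor condition says that the normal derivative of the pressure jumps with the right sign:
\begin{equation}\label{RT}
\sigma=(\mu^2-\mu^1)V+(\rho^2-\rho^1)g\;\nu\cdot\kappa^1e>0 .
\end{equation}

For constant $\kappa$, C\'ordoba, C\'ordoba and Gancedo \cite{CCG} proved local existence under \eqref{RT} for curves in $H^3$. For graphs the theory now covers all subcritical Sobolev spaces in any dimension \cite{NP,MP} and, in the plane, the critical spaces $B^{1+1/p}_{p,1}$ \cite{AMW}. For equal viscosities it covers $C^1$ graphs \cite{CNX}. Interfaces that touch a wall of the domain are studied in \cite{Z,Va}.

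For a step permeability in the plane, Berselli, C\'ordoba and Granero-Belinch\'on \cite{BCG} treated equal viscosities and a flat $\Sigma$. Pernas-Casta\~no \cite[Theorem 1.1]{P} allowed different viscosities and general curves. Her theorem gives a local solution when $\Gamma_0$ and $\Sigma$ are arc-chord curves in $H^k$, $k\ge3$, at positive distance from each other, and \eqref{RT} holds. Later work concerns the one-phase problem with $H^2$ data \cite{GS} and global solutions under size restrictions \cite{AG,PS}. In all these results the interface is separated from $\Sigma$ and the permeability is constant around it. We remove both restrictions.

A function is Dini continuous if it has a modulus of continuity $\omega$ with $\int_0^1\omega(r)\,dr/r<\infty$. Our hypotheses are the following.
\begin{itemize}
\item[(H1)] $\Omega_3$ is an open set, possibly empty, that lies below $\Gamma_0$ and has $C^1$ boundary $\Sigma$. In a neighbourhood of $\Gamma_0$ we have $\kappa=\kappa^2$ in $\Omega_3$ and $\kappa=\kappa^1$ elsewhere. Here $\kappa^1$ and $\kappa^2$ are positive definite in the whole neighbourhood, $\kappa^1$ is Dini continuous and $\kappa^2$ is continuous.
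\item[(H2)] $u_0$ is bounded near $\Gamma_0$ and $V_0$ is continuous.
\item[(H3)] \eqref{RT} holds on $\Gamma_0$.
\item[(H4)] $V_0>0$ on $\Gamma_0\cap\Sigma$.
\end{itemize}
Hypothesis (H2) is automatic if $\Gamma_0$ and $\Sigma$ are $C^{1,\rm Dini}$ and $\kappa^2$ is also Dini continuous; see Section \ref{sH2}. The contact set $\Gamma_0\cap\Sigma$ may have interior in $\Gamma_0$. Away from $\Gamma_0$ the permeability is merely measurable, and no quantity is assumed to be small.

\begin{thm}\label{main}
Let $d\ge1$ and let $\Gamma_0$ be a $C^1$ interface satisfying {\rm(H1)--(H4)}. Then there is $T>0$ such that $(P)$ has exactly one solution on $[0,T]$. It satisfies \eqref{RT} and $\operatorname{dist}(\Gamma(t),\Omega_3)\ge ct$ for some $c>0$. For $t>0$ the velocity is continuous up to $\Gamma(t)$ from each side.
\end{thm}

Uniqueness holds among all $C^1$ solutions, with no further assumption on their velocity. In particular, for the data of \cite{P} our solution is the one constructed there.

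One would like to drop the separation hypothesis of \cite{P} with nothing in its place. This is impossible. We say that two curves cross \emph{obliquely} if they are neither tangent nor orthogonal at the intersection.

\begin{thm}\label{neg}
Let $d=1$, and let $\kappa$ take two different constant scalar values on the two sides of a $C^1$ curve $\Sigma$.
\begin{itemize}
\item[(a)] If a solution of $(P)$ crosses $\Sigma$ obliquely at some point and time, then at that point
\[
(\mu^2-\mu^1)V=0\qquad\text{and}\qquad(\rho^2-\rho^1)\nu_1=0 .
\]
\item[(b)] Let $\Omega_3$ lie below $\Gamma_0$ and let $V_0$ be continuous. Suppose that $V_0<0$ at a boundary point of $\Gamma_0\cap\Sigma$ relative to $\Gamma_0$, and that $\mu^1\ne\mu^2$ or $(\rho^2-\rho^1)\nu_1\neq0$ there. Then $(P)$ has no solution, for any $T>0$.
\end{itemize}
\end{thm}

\begin{cor}\label{iff}
In the setting of Theorem \ref{neg}, let $\mu^1\neq\mu^2$, let $\Gamma_0$ and $\Sigma$ be $C^{1,\rm Dini}$, and let $\Omega_3$ lie below $\Gamma_0$. Assume \eqref{RT}, and that $V_0$ does not vanish on $\Gamma_0\cap\Sigma$. Then $(P)$ has a local solution if and only if $V_0>0$ on $\Gamma_0\cap\Sigma$.
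\end{cor}

\begin{prop}\label{dini}
Let $\omega$ be a concave modulus of continuity that is not Dini. In the plane there are a matrix permeability with modulus $\omega$ and a smooth graph $\Gamma_0$ satisfying \eqref{RT} for which $(P)$ has no solution.
\end{prop}

Hypothesis (H4) can be automatic. Take the setting of \cite{BCG}: $d=1$, $\mu^1=\mu^2=\mu$, $\rho^2>\rho^1$ and $\Sigma=\{x_2=0\}$. Let $\Gamma_0$ be the graph of a $C^{1,\alpha}$ function $f_0\ge0$ with $f_0\not\equiv0$. The method of images gives, at a zero $x$ of $f_0$,
\begin{equation}\label{images}
V_0=\frac{2\kappa^1\kappa^2}{\kappa^1+\kappa^2}\,\frac{g(\rho^2-\rho^1)}{2\pi\mu}\int_\R\frac{f_0(x')}{(x-x')^2+f_0(x')^2}\,dx'>0 .
\end{equation}
So Theorem \ref{main} applies to every such graph. We do not decide the cases of contact with $V_0=0$ or of orthogonal crossing, and we do not study higher regularity.

The paper is arranged as follows. At time $t$ the interface is at distance at least $ct$ from $\Omega_3$. Below the scale $t$ it sees a Dini continuous medium, and above that scale it sees an almost layered one. Section \ref{sell} gives elliptic estimates in both ranges, following the comparison with laminates in \cite{LV,LN,DX}. Section \ref{svel} controls the velocity and the Rayleigh--Taylor function. In Section \ref{slin} we show that the linearized operator is close to the multiplier of a three-layer medium, which is parabolic uniformly in the thickness of the middle layer. A Hadamard-type identity lets us do this without differentiating $\kappa$. Section \ref{sapr} contains the a priori estimates, which freeze coefficients at one point in the spirit of \cite{CHN}. Theorem \ref{main} is proved in Section \ref{scon}, and the negative results in Section \ref{sneg}.

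\section{The elliptic operator}\label{sell}

\subsection{Coordinates}
Take a smooth field $\nu_*$ transversal to $\Gamma_0$ and a smooth embedding $z_*$ close to $z_0$ in $C^1$. The map $(x,y)\mapsto z_*(x)+y\nu_*(x)$ is a chart of a neighbourhood of $\Gamma_0$, in which $\Gamma_0$ is a graph $y=f_0(x)$. Replacing $y$ by the integral in $y$ of the Jacobian, we get a chart $\Theta$ that preserves volume. We write $X=(x,y)$.

At a point of contact, $\Sigma$ is tangent to $\Gamma_0$. Hence $\Sigma$ is a graph near the contact set. Modifying that graph where it is away from $\Gamma_0$, we find $h\in C^1(\T^d)$ with $h\le f_0$ such that $\Omega_3=\{y<h(x)\}$ near $\Gamma_0$. After replacing $u$ by $D\Theta^{-1}u$, Darcy's law reads
\[
u=-A(\nabla p+\rho\nabla G),\qquad\nabla\cdot u=0,\qquad A=K/\mu .
\]
Here $G$ is smooth, $K=K^1$ is Dini continuous for $y>h$, and $K=K^2$ is continuous for $y<h$. The rest of $\D$ enters only through energy estimates, and through the orthogonality in $L^2(\D)$ of gradients and divergence-free fields.

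For $f$ near $f_0$, let $\Gamma_f$ be its graph, $\chi_f$ the indicator of the lower fluid, and $A_f,u_f,p_f$ the corresponding quantities. We often drop the subscript. The signs $+$ and $-$ denote values above and below the interface, so that $\mu^+=\mu^1$ and $\mu^-=\mu^2$. Put $N=(-\nabla f,1)$ and $F(f)=u_f\cdot N$ on $\Gamma_f$. This means that
\begin{equation}\label{weakF}
\langle F(f),\phi\rangle=\int\chi_f\,u_f\cdot\nabla\Phi
\end{equation}
for every Lipschitz $\Phi$ supported in the chart with trace $\phi$ on $\Gamma_f$. Problem $(P)$ becomes
\[
f_t=F(f),\qquad f(0)=f_0 .
\]
The function $F_0=F(f_0)$ is continuous and has the sign of $V_0$. If $f>h$ and the velocity is continuous up to $\Gamma_f$, then $\nabla p^+-\nabla p^-=\sigma N$, where now
\begin{equation}\label{sigma}
\sigma=\frac{(\mu^--\mu^+)\,u\cdot N+(\rho^--\rho^+)\,N\cdot K^1\nabla G}{N\cdot K^1N}.
\end{equation}
This is a positive multiple of the function in \eqref{RT}.

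\subsection{Weights and classes of interfaces}
Let $\omega$ be a Dini modulus for $K^1$ and $\nabla G$. Replacing it by $r^{1/4}\sup_{r\le s\le1}s^{-1/4}\omega(s)$, we may assume that $r^{-1/4}\omega(r)$ is nonincreasing. Put $w=\sum_m\min(\omega,\eps_m)$, where $\eps_m\downarrow0$ so fast that $w\le1$ and $w$ is Dini. Then $w$ is nondecreasing, $r^{-1/4}w(r)$ is nonincreasing, and $\omega(r)/w(r)\to0$ as $r\to0$. For $r\le t\le1$ set
\[
w_t(r)=(r/t)^{1/4}+w(r),\qquad \hw_t(r)=\int_0^rw_t(s)\,\frac{ds}s .
\]
Note that $w_t(\lambda t)\le w_1(\lambda)$, and that $\hw_t(\lambda t)\le\hw_1(\lambda)\to0$ as $\lambda\to0$. We fix $C_0=\hw_1(1)+5$. A \emph{weight} on $(0,R]$ is a function $v$ with
\[
w_R\le v\le3,\qquad v(s)\le\max(s/r,r/s)^{1/4}\,v(r).
\]

Let $S_r$ be the multiplier $m(r\xi)$, where $m$ is smooth and radial, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put $\Delta_r=S_r-S_{2r}$. A \emph{test function at $(x_0,r)$} is $r^{-d}\phi^0((x-x_0)/r)$, periodized when used on $\T^d$, with $\phi^0$ in a fixed bounded subset of the Schwartz class. It is \emph{annular} if the spectrum of $\phi^0$ lies in $1/2\le|\xi|\le2$. We write $\jx=1+|x-x_0|/r$ and $X_0=(x_0,f(x_0))$. The quadratic mean over $B_r(X)$ is $[\,\cdot\,]_{X,r}$, or $[\,\cdot\,]_r$ when the centre is clear.

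For a small $\eps$ and $0<t\le\eps$ define the convex sets
\begin{align*}
\NN_t&=\{f\in C^1:\ \norm{f-f_0-tF_0}_\infty\le\eps t,\ \norm{\nabla f-\nabla f_0}_\infty\le\eps\},\\
\KK_t&=\{f\in\NN_t:\ \norm{\Delta_rf}_\infty\le r\,w_t(r)\text{ for }0<r\le t\}.
\end{align*}
Constants $C,c$ depend only on the data. The symbol $o(1)$ denotes a quantity that tends to zero with $\eps$, uniformly in $t\le\eps$, in $f$ and in the base point.

By (H4), $F_0\ge c$ near the contact set. Elsewhere $f_0-h\ge c$. Hence for $\eps$ small
\begin{equation}\label{gap}
f-h\ge ct\qquad(f\in\NN_t),
\end{equation}
and there is $c_0\in(0,1)$ such that $B_{c_0t}(X_0)$ misses $\Omega_3$.

\subsection{Estimates at all scales}
A \emph{laminate} is a uniformly elliptic matrix $\bar A$ that depends on one linear variable, say $y$. We use the following known estimate \cite{CKV}, \cite[Section 2.3]{DX}. If $\nabla\cdot(\bar A\nabla q)=0$ in $B_r$ and $U=(\nabla_xq,(\bar A\nabla q)_y)$, then
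\begin{equation}\label{lam}
\sup_{B_{r/2}}\big(|\nabla q|+r|\nabla U|\big)\le C[\nabla q]_r .
\end{equation}

\begin{lem}\label{morrey}
There is $r_0>0$ with the following property. Let $f\in\NN_t$, $X_0\in\Gamma_f$ and $s\le r\le r_0$. If $\nabla\cdot(A_f\nabla q+B)=0$ in $B_r(X_0)$, then
\[
[\nabla q]_s\le C(r/s)^{1/4}[\nabla q]_r+C\sup_{s\le s'\le r}(s'/s)^{1/4}[B]_{s'} .
\]
\end{lem}

\begin{proof}
In $B_r(X_0)$ the slope of $f$ is close to $\nabla f_0(x_0)$. If the graph of $h$ meets this ball, then $f_0-h\le C(r+t)$ there. A nonnegative $C^1$ function on $\T^d$ has small gradient where it is small, so the slope of $h$ is also close to $\nabla f_0(x_0)$. Therefore $A_f$ differs from a laminate by at most $\eta$ in $L^1$ mean on $B_r(X_0)$, where $\eta\to0$ as $r_0,\eps\to0$.

Subtract from $q$ the solution with right side $B$ and zero boundary values. Compare the remainder, on $B_{r/2}$, with the solution of the laminate equation that has the same boundary values. By Meyers' higher integrability estimate \cite{Me} and \eqref{lam},
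\[
[\nabla q]_{\theta r}\le(C+C_\theta\eta^c)[\nabla q]_r+C_\theta[B]_r\qquad(0<\theta<1/4).
\]
Choose $\theta$ and then $\eta$ so that the first factor is at most $\theta^{-1/8}$, and iterate.
\end{proof}

\subsection{Estimates below the scale $t$}
Let $l$ denote the Taylor polynomial of degree one of $S_rf$ at $x_0$. If $f\in\NN_t$, $v$ is a weight on $(0,R]$ and $\norm{\Delta_sf}_\infty\le sv(s)$ for $s\le R$, then summing dyadic pieces gives, for $r\le R$,
\begin{equation}\label{flat}
\norm{\nabla^2S_rf}_\infty\le Cv(r)/r,\qquad |f(x)-l(x)|\le Cr\,v(r)\jx^2 .
\end{equation}

\begin{lem}\label{camp}
Let $f\in\NN_t$ and $R\le t$, and let $v$ be a weight on $(0,R]$ with $\norm{\Delta_sf}_\infty\le sv(s)$ for $s\le R$. Let $\nabla\cdot(A_f\nabla q+B)=0$ in $B_{c_0R}(X_0)$. Suppose that $[\nabla q]_{c_0R}+\norm B_\infty\le M$ and that $B$ has modulus $Mw_R$ on each side of $\Gamma_f$. There is $c_1>0$ such that the following holds.
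\begin{itemize}
\item[(a)] Let $r\le c_1R$ and $\int_r^Rv\,ds/s\le C_0$. There are affine functions $q^\pm$ that agree on the plane $y=l(x)$, such that the vectors $A^\pm(X_0)\nabla q^\pm+B^\pm(X_0)$ have the same flux through it, $|\nabla q^\pm|\le CM$, and
\[
[\nabla q-\nabla q^\pm]_s\le CM\,v(r)(s/r)^{1/4}\qquad(r\le s\le c_0R).
\]
The sign is chosen according to the side of $\Gamma_f$. Their flux is within $CMv(r)$ of an average over $|x-x_0|\le r$ of $N\cdot(A_f\nabla q+B)|_{\Gamma_f}$.
\item[(b)] Let $v=w_R$. In $B_{c_1R}(X_0)$ we have $|\nabla q|\le CM$, and $\nabla q$ has modulus $CM\hw_R$ on each side of $\Gamma_f$. Let $a$ be either $\nabla_x(q|_{\Gamma_f})$ or $N\cdot(A_f\nabla q+B)|_{\Gamma_f}$. Then
\begin{equation}\label{atom}
\Big|\int a\psi\,dx\Big|\le CMw_R(r)
\end{equation}
if $r\le c_1R$, $\psi$ is supported in $|x-x_0|\le r$, $\int\psi=0$ and $|\nabla\psi|\le r^{-d-1}$.
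\end{itemize}
\end{lem}

\begin{proof}
Flatten the interface with $\Psi(x,y)=(x,y+\eta(x,y))$, where $\eta=S_{|y|}f$. As in \eqref{flat},
\begin{equation}\label{eta}
|\partial_y\eta|\le Cv(|y|),\qquad|\nabla^2\eta|\le Cv(|y|)/|y|\qquad(0<|y|\le R).
\end{equation}
Since $\nabla f$ is $\eps$-close to the continuous function $\nabla f_0$, we also have $\nabla\eta=(\nabla f(x_0),0)+o(1)$ for $|x-x_0|+|y|\le R$. Thus $\Psi$ is bi-Lipschitz there, and $\hat q=q\circ\Psi$ solves a transformed equation $\nabla\cdot(\hat A\nabla\hat q+\hat B)=0$.

On a ball $B_r(X)$, $X=(x,y)$, we freeze the coefficients on each side of the flat interface. We evaluate $A$ and $B$ at one point of that side. We replace $\nabla\eta$ by $(\nabla S_rf(x),0)$ if $|y|\le2r$, and by $\nabla\eta(X)$ otherwise. In the first case \eqref{eta} bounds the error in $\nabla\eta$ at height $y'$ by $Cv(r)(r/|y'|)^{1/4}$, which is square integrable. So the frozen coefficients satisfy
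\[
[\hat A-\bar A]_r\le Cv(r),\qquad[\hat B-\bar B]_r\le CMv(r),\qquad\sup_{B_r}|\hat A-\bar A|=o(1).
\]

Let $U=(\nabla_x\hat q,(\hat A\nabla\hat q+\hat B)_y)$, and let $U_r$ be its mean on $B_r(X)$. Put $\EE(r)=[U-U_r]_r$ and $m(r)=M+|U_r|$. The frozen equation has a continuous, piecewise affine solution $q_r$ whose tangential gradient and flux are given by $U_r$. It satisfies $|\nabla q_r|\le Cm(r)$ and
\[
[\nabla\hat q-\nabla q_r]_r\le C\EE(r)+Cv(r)m(r).
\]
The difference $\hat q-q_r$ solves the homogeneous frozen equation up to the divergence of
\[
(\hat A-\bar A)\nabla(\hat q-q_r)+(\hat A-\bar A)\nabla q_r+\hat B-\bar B .
\]
Compare it with the exact solution that has the same boundary values, and use \eqref{lam}. This gives
\[
\EE(\theta r)\le\big(C\theta+C_\theta\,o(1)\big)\EE(r)+C_\theta v(r)m(r),\qquad m(\theta r)\le m(r)+C_\theta\EE(r).
\]
Fix $\theta$, and take $\eps$ small, so that the first factor is at most $\theta^{1/2}$. We iterate from a radius comparable to $R$, where $v\ge c$. The slow variation of $v$ gives $\EE(r)\le Cv(r)\max_{s\ge r}m(s)$. By the discrete Gronwall inequality,
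\[
m(r)\le CM\exp\Big(C\int_r^Rv\,\frac{ds}s\Big)\le CM .
\]
Hence $\EE(r)\le CMv(r)$ and $|U_r-U_{2r}|\le CMv(r)$. Summing these bounds and returning to the original variables gives the assertions on $\nabla q$ in (a) and (b).

For the assertions on traces, let $\tilde\psi(x,y)=\psi(x)\vartheta(y/r)$ with a cutoff $\vartheta$. Then
\begin{align*}
\int_{y=0}\psi\,(\hat A\nabla\hat q+\hat B)_y&=\int_{y<0}(\hat A\nabla\hat q+\hat B)\cdot\nabla\tilde\psi,\\
\int_{y=0}\psi\,\partial_i\hat q&=\int_{y<0}(\partial_i\hat q\,\partial_y\tilde\psi-\partial_y\hat q\,\partial_i\tilde\psi).
\end{align*}
Subtract the same identities for $q_{2r}$, whose traces are constant. Taking $\int\psi=1$ completes (a), and taking $\int\psi=0$ gives \eqref{atom}.
\end{proof}

The kernel of $\Delta_r$ is a sum over $j\ge0$ of functions as in \eqref{atom}, at the scales $2^jr$ and with rapidly decreasing coefficients. We use this to pass from \eqref{atom} to bounds on $\Delta_ra$.

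\section{Estimates on the velocity}\label{svel}

For functions on $\T^d$ we define
\[
\norm a_t=\norm a_\infty+\sup_{r\le t}\frac{\norm{\Delta_ra}_\infty}{w_t(r)} .
\]

\begin{lem}\label{prod}
Let $r\le t$ and let $\psi$ be an annular test function at $(x_0,r)$. Then
\begin{align}
|S_ra(x)-S_ra(x_0)|&\le Cw_t(r)\jx^{1/4}\norm a_t,\label{low}\\
|\langle ab-b(x_0)a,\psi\rangle|&\le Cw_t(r)\big(\norm a_\infty+\hw_t(r)\norm a_t\big)\norm b_t .\label{comm}
\end{align}
Moreover $\norm{ab}_t\le C\norm a_t\norm b_t$, and a smooth function of finitely many functions bounded in $\norm\cdot_t$ is bounded in this norm.
\end{lem}

\begin{proof}
To get \eqref{low}, bound the dyadic pieces at scales below $|x-x_0|$ by their supremum and the others by their gradient. Put $\bar a=S_ra(x_0)$, so that $|a(x_0)-\bar a|\le C\hw_t(r)\norm a_t$.

Let $\vartheta$ be a Schwartz function with spectrum in $|\xi|\le1/4$ and with $|\vartheta|\ge1$ on the unit ball. The functions $\vartheta((\cdot-x_1)/r)\Delta_{2^{-j}r}a$, $j\ge1$, have spectra with bounded overlap. So on every ball of radius $r$ the mean of $|a-S_ra|^2$ is at most
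\[
C\sum_jw_t(2^{-j}r)^2\norm a_t^2\le Cw_t(r)\hw_t(r)\norm a_t^2 .
\]
Together with \eqref{low} this gives $\int|a-\bar a|^2|\psi|\le Cw_t(r)\hw_t(r)\norm a_t^2$. Since $\int\psi=0$,
\[
\langle ab,\psi\rangle=\bar b\langle a,\psi\rangle+\bar a\langle b,\psi\rangle+O\big(w_t(r)\hw_t(r)\norm a_t\norm b_t\big).
\]
Also $|\langle a,\psi\rangle|\le Cw_t(r)\norm a_t$. This proves \eqref{comm} and the product bound. For a smooth function of $a$, use its Taylor expansion at $\bar a$ in the same way.
\end{proof}

We write $u_x$ for the first $d$ components of $u$, and set
\[
\cc=(u_x^-,\,-u_x^+,\,-\sigma)\qquad\text{on }\Gamma_f .
\]

\begin{lem}\label{vel}
\begin{itemize}
\item[(a)] If $f\in\NN_t$, then $[u_f]_{X_0,s}\le C$ for $c_0t\le s\le r_0$.
\item[(b)] If $f\in\KK_t$, then $\norm\cc_t\le C$ and $\sigma\ge c$. For each fixed $M$,
\[
\norm{F(f)-F_0}_\infty+\sup_{|x-x'|\le Mt}|\cc(x)-\cc(x')|=o(1).
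\]
\item[(c)] If $f_k\in\KK_{t_k}$, $t_k\to t>0$ and $f_k\to f$ uniformly, then the traces $u^\pm$ and $F(f_k)$ converge uniformly.
\end{itemize}
\end{lem}

\begin{proof}
The function $q=p_f-p_{f_0}$ solves $\nabla\cdot(A_f\nabla q+B)=0$. By (H2), $B$ is bounded, and it is supported between the two graphs. Thus $\norm{\nabla q}_{L^2}\le Ct^{1/2}$ and $[B]_s\le C(t/s)^{1/2}$. Lemma \ref{morrey} gives
\begin{equation}\label{strip}
[\nabla q]_s\le C(t/s)^{1/2}\qquad(c_0t\le s\le r_0),
\end{equation}
and (a) follows.

Let $f\in\KK_t$. Lemma \ref{camp}(b) applies to $p_f$ with $R=t$ and $M\le C$. So $u_f$ is bounded and equicontinuous at the scale $t$ on each side of $\Gamma_f$. Together with the energy estimate this gives (c). By \eqref{atom}, $F(f)$ and $\nabla_x(p|_{\Gamma_f})$ are bounded in $\norm\cdot_t$. The same is true of $\nabla f$ and of the traces of $K^1$ and $\nabla G$. Since $\cc$ is a smooth function of these quantities, $\norm\cc_t\le C$.

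For the $o(1)$ statement take sequences $\eps_k\to0$, $t_k\le\eps_k$, $f_k$ and $x_k\to x_*$. Dilate by $1/t_k$ around $(x_k,f_k(x_k))$ and pass to a subsequence. The graphs of $f_k$ and $f_0$ converge to parallel planes of slope $\nabla f_0(x_*)$. The graph of $h$ either leaves every compact set or converges to a third parallel plane, as in the proof of Lemma \ref{morrey}. After a shear, both limiting media are laminates in $y$.

The initial pressures converge to a solution $p^0$ of a laminate problem, with bounded gradient. Its derivatives in $x$ are bounded solutions of the homogeneous equation. By the Liouville theorem they are constant, say $\nabla_xp^0=P$. The flux in the $y$ direction is then constant too. It equals $F_0(x_*)$, by \eqref{weakF} and the continuity of $F_0$.

Let $p^*$ be the limit of the pressures $p_{f_k}$. Let $p^{**}$ be the solution in the same medium with constant tangential gradient $P$ and constant flux $F_0(x_*)$. The gradients of $p^{**}$ and $p^0$ agree outside a strip. So \eqref{strip} gives $[\nabla(p^*-p^{**})]_s\le Cs^{-1/2}$ for $s\ge1$. Letting $s\to\infty$ in \eqref{lam}, we find $\nabla p^*=\nabla p^{**}$. By equicontinuity, the dilated traces $u^\pm$ converge locally uniformly to constants, with flux $F_0(x_*)$. This proves the $o(1)$ statement. Finally $\sigma\ge c$ follows from \eqref{sigma} and (H3).
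\end{proof}

\section{The linearized operator}\label{slin}

\subsection{The layered model}
Let $W$ be $C^1$ up to the interface from each side, with jump $W^--W^+=\phi$. Suppose that $J=A\nabla W$ has continuous normal component. Regarding the traces $W^\pm$ as functions of $x$, we put
\[
\OT\phi=(\nabla_xW^-,\ \nabla_xW^+,\ J\cdot N),\qquad b(u)=(\mu^--\mu^+)K^{-1}u+(\rho^--\rho^+)\nabla G .
\]
Darcy's law gives $b(u^\pm)=\sigma N+(A^\mp)^{-1}(u^+-u^-)$, and $u^+-u^-$ is tangent to the interface. Hence, for both choices of sign,
\begin{equation}\label{alg}
u_x^\pm\cdot\nabla\phi-b(u^\pm)\cdot J^\mp=\cc\cdot\OT\phi .
\end{equation}

Fix $X_0$, a plane $y=l(x)$ of bounded slope passing within $Cr$ of $X_0$, and $\Lambda\in(0,\infty]$. The \emph{model medium} in $\R^{d+1}$ has this plane as interface, with indicator $\bar\chi$. Its matrix $\bar A$ equals $K^1(X_0)/\mu^+$ for $y>l$, equals $K^1(X_0)/\mu^-$ for $l-\Lambda<y<l$, and equals $K^2(X_0)/\mu^-$ below. For an annular test function $\phi$ at $(x_0,r)$, let $\bar W$ be the decaying function with jump $\phi$ across the plane and with $\nabla\cdot\bar J=0$. Here $\bar J=\bar A\nabla\bar W$, and the gradient is taken off the plane.

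We shear the plane to $y=0$ and take the Fourier transform in $x$. Let $a_0,a_1,a_2$ be the three sheared matrices, from top to bottom, and put
\[
\beta_i(\xi)=\big(a_i^{yy}\,\xi\cdot a_i^{xx}\xi-(a_i^{xy}\cdot\xi)^2\big)^{1/2}.
\]
The Dirichlet--Neumann symbols of the two phases are
\[
\beta^+=\beta_0,\qquad\beta^-=\beta_1\,\frac{\beta_2+\beta_1\tanh(\Lambda\beta_1/a_1^{yy})}{\beta_1+\beta_2\tanh(\Lambda\beta_1/a_1^{yy})}.
\]
Uniformly in $\Lambda$, they are real, even and comparable to $|\xi|$, with $|\nabla^k\beta^\pm|\le C_k|\xi|^{1-k}$. The Fourier transform of $\bar W$ and its derivatives decay like $e^{-c|\xi||y|}$. So in each layer, and for all $j$ and $k$,
\begin{equation}\label{decay}
|\nabla^j\bar W(X)|\le C_{j,k}\,r^{-d-j}(1+|X-X_0|/r)^{-k}.
\end{equation}
The model version of $\OT$ is the multiplier
\[
\bar\OT(\xi)=\frac{(i\xi\beta^+,\ -i\xi\beta^-,\ \beta^+\beta^-)}{\beta^++\beta^-}.
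\]

We call a symbol $\ell$ \emph{admissible} if $\ell(-\xi)=\overline{\ell(\xi)}$ and
\[
\operatorname{Re}\ell\le-c|\xi|,\qquad|\nabla^k\ell|\le C_k|\xi|^{1-k}.
\]
If $\cc$ is a bounded constant vector with $\sigma\ge c$, then $\cc\cdot\bar\OT$ is admissible, uniformly in $\Lambda$.

\subsection{Linearization at small scales}

\begin{prop}\label{para}
There is $\eta_0>0$ with the following property. Let $f\in\NN_t$, and let $v$ be a weight on $(0,t]$ with $\norm{\Delta_sf}_\infty\le sv(s)$ for $s\le t$. Suppose that
\[
\int_r^tv\,\frac{ds}s\le C_0,\qquad v(r)+\norm{F(f)-F_0}_\infty\le\eta_0 .
\]
Then for each $x_0$ there is an admissible symbol $\ell$, depending continuously on $f$, such that
\[
|\langle F(f),\phi\rangle-\langle f,\ell(D)\phi\rangle|\le C\big(v(r)^{3/2}+\omega(r)\big)
\]
for every annular test function $\phi$ at $(x_0,r)$.
\end{prop}

\begin{proof}
Note that $r/t\le v(r)^4$. Apply Lemma \ref{camp}(a) to $p_f$ with $R=t$; here $M\le C$ by Lemma \ref{vel}(a). We obtain constant velocities $\bar u^\pm$ that solve Darcy's law and the transmission conditions in the model with plane $l$ and $\Lambda=\infty$. They satisfy
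\begin{equation}\label{uc}
[u-\bar u^\pm]_s\le Cv(r)(s/r)^{1/4}\qquad(r\le s\le c_0t).
\end{equation}
Their flux is within $C\eta_0+o(1)$ of $F_0(x_0)$. By \eqref{sigma} and (H3), their vector $\bar\cc$ has $\bar\sigma\ge c$. We take $\ell=\bar\cc\cdot\bar\OT$.

Let $\vartheta$ be a cutoff at the scale $t$, supported in $B_{c_0t}(X_0)$ and equal to $1$ on $B_{ct}(X_0)$. Choose it independent of $y$ between and near the graphs of $f$ and $l$. We write $\simeq$ for equality up to $O(r/t)$. By \eqref{decay}, Lemma \ref{vel}(a) and Poincar\'e's inequality, all the terms below that contain $\nabla\vartheta$ or $1-\vartheta$ are of this size.

Use \eqref{weakF} with $\Phi=\vartheta\phi$. Then add the identity $\int u\cdot\nabla\big(\vartheta(\bar W-\bar\chi\phi)\big)=0$, in which the test function is continuous across the plane. We get
\[
\langle F(f),\phi\rangle\simeq\int\vartheta(\chi-\bar\chi)\,u_x\cdot\nabla\phi+\int\vartheta\,\bar A^{-1}u\cdot\bar J .
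\]
In the last term write
\[
\bar A^{-1}u=(\bar A^{-1}-A^{-1})u-\nabla p-\rho\nabla G .
\]
Since $\nabla\cdot\bar J=0$, we have $\int\vartheta\nabla p\cdot\bar J\simeq0$. Let $\bar\rho$ be the model density. The integral of $\bar J$ over each plane parallel to the model interface vanishes, so $\int\vartheta\bar\rho\,\nabla G(X_0)\cdot\bar J\simeq0$. Replacing $K^{-1}$ and $\nabla G$ by their values at $X_0$ costs $O(\omega(r))$, by \eqref{decay} and \eqref{uc}. With $b$ frozen at $X_0$, we arrive at
\[
\langle F(f),\phi\rangle\simeq\int\vartheta(\chi-\bar\chi)\big\{u_x\cdot\nabla\phi-b(u)\cdot\bar J\big\}+O(\omega(r)).
\]

By \eqref{flat}, the set where $\chi\ne\bar\chi$ occupies a fraction at most $Cv(r)s/r$ of $B_s(X_0)$, for $s\ge r$. So Cauchy--Schwarz, \eqref{uc} and \eqref{decay} allow us to replace $u$ by $\bar u^\pm$, with an error $O(v(r)^{3/2})$. Replacing $\bar J$ by its one-sided trace on the plane costs $O(v(r)^2)$. Where $f>l$ the brace now contains $\bar u^-$ and $\bar J^+$. Where $f<l$ it contains $\bar u^+$ and $\bar J^-$. In both cases it equals $\ell(D)\phi$, by \eqref{alg}. Integrating in $y$, we are left with $\int(f-l)\,\ell(D)\phi\,dx$. Finally $\int l\;\ell(D)\phi\,dx=0$, because $\phi$ is annular.
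\end{proof}

\subsection{The adjoint operator}
Let $f\in\KK_t$ and $\phi\in C^\infty(\T^d)$. Let $\Phi$ be smooth, supported in the chart, and equal to $\phi(x)$ near $\Gamma_f$. There is $Z$ with $\nabla Z\in L^2(\D)$ such that
\[
\nabla\cdot J=0,\qquad J=A_fE,\qquad E=\nabla Z+\chi_f\nabla\Phi .
\]
The field $E$ does not depend on the extension $\Phi$. Off $\Gamma_f$ it is the gradient of $W=Z+\chi_f\Phi$, which has jump $\phi$. By Lemma \ref{camp}(b), $E$ is continuous up to $\Gamma_f$ from each side. This defines $\OT\phi$, and $\int\OT\phi\,dx=0$. We put
\[
\LL_f\phi=\cc\cdot\OT\phi .
\]

\begin{lem}\label{hadamard}
Let $f,\tilde f\in\KK_t$, $\delta=\tilde f-f$ and $f_\theta=f+\theta\delta$. Then
\[
\langle F(\tilde f)-F(f),\phi\rangle=\int_0^1\langle\delta,\LL_{f_\theta}\phi\rangle\,d\theta .
\]
\end{lem}

\begin{proof}
Tildes denote the quantities associated with $\tilde f$. Take $\Phi=\phi(x)$ on a region that contains both graphs. Since $u$ and $\tilde u$ are orthogonal to $\nabla Z$, \eqref{weakF} gives
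\[
\langle F(\tilde f)-F(f),\phi\rangle=\int(\tilde\chi-\chi)\,\tilde u\cdot\nabla\Phi+\int A^{-1}(\tilde u-u)\cdot J .
\]
Darcy's law gives $A^{-1}(\tilde u-u)=-\nabla(\tilde p-p)-(\tilde\chi-\chi)b(\tilde u)$, and $J$ is orthogonal to gradients. Therefore
\[
\langle F(\tilde f)-F(f),\phi\rangle=\int(\tilde\chi-\chi)\big\{\tilde u_x\cdot\nabla\phi-b(\tilde u)\cdot J\big\}.
\]
Apply this to $f_\theta$ and $f_{\theta'}$, and let $\theta'\to\theta$. By equicontinuity, Lemma \ref{vel}(c) and \eqref{alg}, the function $\theta\mapsto\langle F(f_\theta),\phi\rangle$ is differentiable, with bounded derivative $\langle\delta,\LL_{f_\theta}\phi\rangle$.
\end{proof}

In the rest of this section, $\bar\OT$ refers to the model whose plane is tangent to $\Gamma_f$ at $X_0$, with $\Lambda=f(x_0)-h(x_0)$.

\begin{lem}\label{kernel}
Let $f\in\KK_t$ and let $\phi$ be a test function at $(x_0,r)$, with $r\le cr_0$. Then
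\begin{align}
|\OT\phi(x)|&\le Cr^{-d-1}(1+r/t)^{1/4}\jx^{-d-1/2},\label{k1}\\
\norm{\Delta_s\OT\phi}_{L^1}&\le Cr^{-1}w_r(s)\qquad(s\le r\le t).\label{k2}
\end{align}
If $\phi$ is annular and $r\le Mt$ with $M$ fixed, then
\begin{equation}\label{k3}
r\int\jx^{1/4}|\OT\phi-\bar\OT\phi|\,dx=o(1).
\end{equation}
\end{lem}

\begin{proof}
For \eqref{k1} and \eqref{k2}, a partition of unity at the scale $r$ reduces us to $\phi$ supported in $|x-x_0|\le r$, with $|\nabla^j\phi|\le r^{-d-j}$ for $j\le2$. Choose $\Phi$ supported in $B_{Cr}(X_0)$ with comparable bounds. Then $\nabla\cdot(A\nabla Z+B)=0$ with $B=\chi A\nabla\Phi$. Let $X=(x,f(x))$ and $R=\min(r,t)$. We claim that
\begin{equation}\label{claim}
[\nabla Z]_{X,c_0R}\le Cr^{-d-1}(r/R)^{1/4}\jx^{-d-1/2}.
\end{equation}

If $\jx$ is bounded, this follows from the energy estimate and Lemma \ref{morrey}. Otherwise put $s=\min(|X-X_0|,r_0)$, which is comparable to $r\jx$. Given $B'$ supported in $B_{s/4}(X)$ with $\norm{B'}_{L^2}=1$, solve $\nabla\cdot(A\nabla q+B')=0$ in $\D$. Lemma \ref{morrey} in $B_{s/2}(X_0)$ gives
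\[
\Big|\int B'\cdot\nabla Z\Big|=\Big|\int B\cdot\nabla q\Big|\le C[\nabla q]_{X_0,Cr}\le C(s/r)^{1/4}s^{-(d+1)/2}.
\]
Hence $[\nabla Z]_{X,s/4}\le C(s/r)^{1/4}s^{-d-1}$. A second use of Lemma \ref{morrey}, centred at $X$, gives \eqref{claim}. Now apply Lemma \ref{camp}(b) at $X$, with $M$ comparable to the right side of \eqref{claim}. It gives \eqref{k1}, and \eqref{atom} then gives \eqref{k2}.

For \eqref{k3}, take sequences with $\eps_k\to0$ and dilate by $1/r_k$ around $X_0$. Along a subsequence the dilated test functions converge in the Schwartz class. By \eqref{gap}, the ratio $\Lambda_k/r_k$ converges to a limit in $[c/M,\infty]$. The true media and the model media converge in $L^2_{\rm loc}$ to the same model medium, as in the proof of Lemma \ref{morrey}.

The dilated fields $E$ are bounded in $L^2$. Their weak limit is a finite-energy solution of the limiting model problem, and that solution is unique. By Lemma \ref{camp}(b), the traces converge locally uniformly. The model traces have the same limit, by the explicit formula for $\bar\OT$. The tails are uniformly small by \eqref{k1} and \eqref{decay}.
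\end{proof}

\begin{prop}\label{consist}
Let $f\in\KK_t$ and $\ell_f=\cc(x_0)\cdot\bar\OT$, which is admissible. Let $\phi$ be an annular test function at $(x_0,r)$, with $r\le cr_0$, and let $\delta$ be Lipschitz. Then $\EE=r|\langle\delta,\LL_f\phi-\ell_f(D)\phi\rangle|$ satisfies
\begin{align}
\EE&\le C(1+r/t)^{1/4}\norm\delta_\infty,\label{e1}\\
\EE&\le o(1)\norm\delta_\infty&&(r\le Mt,\ M\text{ fixed}),\label{e2}\\
\EE&\le Cw_t(r)\big\{\norm\delta_\infty+(o(1)+\hw_t(r))\norm\delta_t\big\}&&(r\le t).\label{e3}
\end{align}
\end{prop}

\begin{proof}
Put $a=\delta\cc$ and $Q=\OT\phi-\bar\OT\phi$. Then
\[
\langle\delta,\LL_f\phi-\ell_f(D)\phi\rangle=\langle a,Q\rangle+\langle\delta\cc-\cc(x_0)\delta,\bar\OT\phi\rangle,
\]
and $r\bar\OT\phi$ is an annular test function. So \eqref{e1} follows from \eqref{k1}, and \eqref{e2} follows from \eqref{k3} and Lemma \ref{vel}(b).

For \eqref{e3}, the second term is bounded by \eqref{comm}. In the first term we have $\norm a_t\le C\norm\delta_t$ and $\int Q=0$. Hence
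\[
\langle a,Q\rangle=\langle S_ra-S_ra(x_0),Q\rangle+\sum_{j\ge1}\langle\Delta_{2^{-j}r}a,Q\rangle .
\]
By \eqref{low}, \eqref{k2} and \eqref{k3},
\[
r|\langle a,Q\rangle|\le Cw_t(r)\norm a_t\Big(o(1)+\sum_{j\ge1}\min\{o(1),w_1(2^{-j})\}\Big).
\]
The series $\sum_jw_1(2^{-j})$ converges, so the bracket is $o(1)$.
\end{proof}

\section{A priori estimates on the interface}\label{sapr}

Let $\tau\ge0$, and let $\ell_s$ be admissible symbols, measurable in the time $s$. Let $\phi_t$ be the kernel of $\Delta_r$ centred at $x_0$. For $s\le t$ put
\[
\phi_s=\exp\Big(\int_s^t\ell_{s'}(D)\,ds'+\tau(t-s)\Delta\Big)\phi_t .
\]
Differentiating the symbol shows that $e^{c(t-s)/r}\phi_s$ is an annular test function at $(x_0,r)$, uniformly in all parameters. If $\partial_sa-\tau\Delta a=\mathcal G$ on $[t',t]$, then
\begin{equation}\label{duh}
\Delta_ra(x_0,t)=\langle a(t'),\phi_{t'}\rangle+\int_{t'}^t\big\{\langle\mathcal G,\phi_s\rangle-\langle a,\ell_s(D)\phi_s\rangle\big\}\,ds .
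\end{equation}
The symbols may be chosen separately for each $x_0$ and $r$.

\subsection{Estimates on the small scales}

\begin{lem}\label{high}
Let $f$ be continuous in time with values in $C^1$, and let it solve $f_s-\tau\Delta f=F(f)+\RR$ on $[t',t]$. Suppose that $\RR$ has spectrum in $|\xi|\le4/t$. Suppose also that either $t'=t/2$, or $t'>t/2$ and $f(t')$ has spectrum in that ball. If for each $s\in[t',t]$ the hypotheses of Proposition \ref{para} hold at the scale $r$, with a weight $v_s$ such that $v_s(r)\le2v_t(r)$, then
\[
\norm{\Delta_rf(t)}_\infty\le Cr\big(v_t(r)^{3/2}+\omega(r)\big).
\]
\end{lem}

\begin{proof}
Use \eqref{duh} with the symbols of Proposition \ref{para}. Since $r/t\le\eta_0^4$ is small, $\RR$ does not contribute. The first term is zero or at most $Cre^{-ct/r}\le Cr\,v_t(r)^4$. The integral is bounded by $C(v_t(r)^{3/2}+\omega(r))\int e^{-c(t-s)/r}ds$.
\end{proof}

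\subsection{Estimates on the distance between two interfaces}

\begin{lem}\label{stab}
Let $\eps$ be small enough and $t_*\le\eps$. Let $f(s),\tilde f(s)\in\KK_s$ be continuous in $s\in(0,t_*]$. Suppose that $\delta=\tilde f-f$ solves
\[
\delta_s-\tau\Delta\delta=F(\tilde f)-F(f)+\RR,\qquad\delta(0)=0 .
\]
Then $\sup_{s\le t_*}\norm{\delta(s)}_\infty\le Ct_*\sup_{s\le t_*}\norm{\RR(s)}_\infty$, with $C$ independent of $\tau$.
\end{lem}

\begin{proof}
Taking suprema over $s\le t_*$, put
\[
m_0=\sup\norm{\delta(s)}_\infty,\qquad m_1=\sup\norm{\delta(s)}_s,\qquad m_2=t_*\sup\norm{\RR(s)}_\infty .
\]
The number $m_1$ is finite because $\delta$ is uniformly Lipschitz. Fix $t\le t_*$. We use Lemma \ref{hadamard}, and \eqref{duh} with the admissible symbols $\ell_s=\int_0^1\ell_{f_\theta(s)}d\theta$.

For $r\le\lambda t$ with $\lambda\le1/2$, take $t'=t/2$. By \eqref{e3},
\[
\norm{\Delta_r\delta(t)}_\infty\le Cw_t(r)\big\{m_0+m_2+(o(1)+\hw_1(2\lambda))m_1\big\}.
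\]
For $\lambda t\le r\le t$ we simply have $\norm{\Delta_r\delta(t)}_\infty\le C\lambda^{-1/4}w_t(r)m_0$. Fixing $\lambda$ small and taking $\eps$ small, we conclude that
\begin{equation}\label{m1}
m_1\le C(m_0+m_2).
\end{equation}

Now let $j_0$ be a large integer, and split $\delta(t)=S_{2^{j_0}t}\delta(t)+\sum_{j<j_0}\Delta_{2^jt}\delta(t)$. The terms with $j<-j_0$ add up to at most $C\hw_1(2^{-j_0})m_1$.

For $r=2^jt$ with $|j|\le j_0$, use \eqref{duh} with $t'=0$. Apply \eqref{e1} for $s\le\lambda t$, and \eqref{e2} with $M=2^{j_0}/\lambda$ for $s\ge\lambda t$. This gives
\[
\norm{\Delta_r\delta(t)}_\infty\le C_{j_0}\big(\lambda^{3/4}+o(1)\big)m_0+Cm_2 .
\]
Since $\lambda$ is arbitrary, the coefficient of $m_0$ is $o(1)$ for fixed $j_0$.

For $r=2^{j_0}t$, test the equation with the kernel of $e^{\tau(t-s)\Delta}S_r$. It is an average of test functions at the scale $r$. By \eqref{k1},
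\[
\norm{S_r\delta(t)}_\infty\le Cm_0\int_0^t\frac{(1+r/s)^{1/4}}r\,ds+Cm_2\le C2^{-3j_0/4}m_0+Cm_2 .
\]
Add the three bounds and use \eqref{m1}. Choosing first $j_0$ and then $\eps$, we get $m_0\le\frac12m_0+Cm_2$.
\end{proof}

\section{Conclusion of the local existence}\label{scon}

We fix $\eps$ so small that all the preceding results apply, and so that $\norm{F(f)-F_0}_\infty\le\eta_0/2$ on every $\KK_t$.

\subsection{Existence}
Let $\bar f(t)=S_t(f_0+tF_0)$. Its spectrum lies in $|\xi|\le2/t$. Since $f_0\in C^1$ and $F_0$ is continuous, the quantities
\[
\frac{\norm{\bar f-f_0-tF_0}_\infty}t,\quad\norm{\nabla\bar f-\nabla f_0}_\infty,\quad\norm{\bar f_t-F_0}_\infty,\quad\sup_{r\le t}\frac{\norm{\Delta_r\bar f}_\infty}{rw_t(r)}
\]
tend to zero with $t$. By Lemma \ref{vel}(b), $\RR=F(\bar f)-\bar f_t$ also tends to zero uniformly. The norm
\[
\nor\zeta_t=\frac{\norm\zeta_\infty}t+\sup_{r\le t}\frac{\norm{\Delta_r\zeta}_\infty}{rw_t(r)}
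\]
controls $\norm{\nabla\zeta}_\infty$. So there are $\eps_1,T>0$ such that $\bar f(t)+\zeta\in\KK_t$ whenever $t\le T$ and $\nor\zeta_t\le\eps_1$.

Let $\Pi_t\zeta=\zeta/\max(1,\nor\zeta_t/\eps_1)$. For $0<\tau<T$ consider the regularized problem
\[
\zeta_t-\tau\Delta\zeta=F(\bar f+\Pi_t\zeta)-\bar f_t\quad\text{on }[\tau,T],\qquad\zeta=0\quad\text{on }[0,\tau].
\]
By Lemma \ref{vel}, the right side is a bounded continuous map from $[\tau,T]\times C^{1,1/2}$ to $C^0$. The solution operator of the heat equation maps bounded sources compactly into $C([\tau,T];C^{1,1/2})$. So Schauder's fixed point theorem gives a solution, and $\nor{\zeta(t)}_t$ is continuous in $t$.

Suppose that $\nor{\zeta(s)}_s\le\eps_1$ for $s\le t$. Lemma \ref{stab}, applied to $\bar f$ and $\bar f+\zeta$, gives
\[
\norm{\zeta(t)}_\infty\le Ct\sup_{s\le t}\norm{\RR(s)}_\infty .
\]
Apply Lemma \ref{high} to $\bar f+\zeta$, with $v_s=w_s$, $t'=\max(t/2,\tau)$ and source $-\tau\Delta\bar f$. For small $\lambda$ and $r\le\lambda t$ it gives $\norm{\Delta_r\zeta(t)}_\infty\le\gamma(\lambda)\,rw_t(r)$. Here $\gamma(\lambda)\to0$ as $\lambda\to0$, because $\omega/w\to0$. For $r\ge\lambda t$ we use the bound on $\norm\zeta_\infty$. Altogether,
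\begin{equation}\label{small}
\nor{\zeta(t)}_t\le\inf_\lambda\Big(\gamma(\lambda)+C\lambda^{-5/4}\sup_{s\le t}\norm{\RR(s)}_\infty\Big).
\end{equation}
The right side is independent of $\tau$ and tends to zero with $t$. We decrease $T$ so that it is at most $\eps_1/2$. By continuity, \eqref{small} then holds on all of $[0,T]$, and $\Pi_t\zeta=\zeta$.

The functions $\zeta$ are uniformly Lipschitz in $x$, and $\zeta_t$ is bounded in $W^{-1,\infty}$. So a subsequence converges uniformly as $\tau\to0$. The limit $f=\bar f+\zeta$ satisfies $f(t)\in\KK_t$ and \eqref{small}. By Lemma \ref{vel}(c) it solves $f_t=F(f)$. For $t>0$, $\nabla f$ is continuous by the equicontinuity of gradients in $\KK_t$, and $f_t$ is continuous by Lemma \ref{vel}(c). As $t\to0$, \eqref{small} and Lemma \ref{vel}(b) give $\nabla f\to\nabla f_0$ and $f_t\to F_0$ uniformly.

Thus $z=\Theta(x,f(x,t))$ is a solution of $(P)$. The remaining properties in Theorem \ref{main} follow from \eqref{gap} and Lemmas \ref{camp} and \ref{vel}.

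\subsection{Uniqueness}
For a short time, any solution is the graph of a $C^1$ function $f$ with $f_t=F(f)$. Let $\eta\in(0,1)$. By the uniform continuity of $\nabla f$ and $f_t$, there is $T'>0$ such that for $r\le t\le T'$
\begin{equation}\label{start}
f(t)\in\NN_t,\qquad\norm{F(f(t))-F_0}_\infty\le\eta_0/2,\qquad\norm{\Delta_rf(t)}_\infty\le\eta r .
\end{equation}
We show that $f(t)\in\KK_t$ if $\eta$ is small. For $0<\lambda\le1$ consider the weights
\[
v_t^\lambda(r)=w_t(r)+\eta\min\{1,(\lambda t/r)^{1/4}\}.
\]
Let $S(\lambda)$ be the statement that $\norm{\Delta_rf(t)}_\infty\le rv^\lambda_t(r)$ for all $r\le t\le T'$. By \eqref{start}, $S(1)$ holds. We prove that $S(\lambda)$ implies $S(\lambda/2)$.

Let $\lambda_0$ be a small constant and let $\eta\le\lambda_0^{1/4}$. If $r\le\lambda t/2$ or $r\ge\lambda_0t$, the required bound follows from \eqref{start}. Let $\lambda t/2\le r\le\lambda_0t$. For $s\in[t/2,t]$ we have
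\[
\int_r^sv_s^\lambda(r')\,\frac{dr'}{r'}\le C_0,\qquad v_s^\lambda(r)\le2v_t^\lambda(r)\le2\big(w_1(\lambda_0)+\eta\big).
\]
If $\lambda_0$ is small, independently of $\lambda$, then Lemma \ref{high} gives
\[
\norm{\Delta_rf(t)}_\infty\le Cr\big(v_t^\lambda(r)^{3/2}+\omega(r)\big)\le\tfrac12rv_t^\lambda(r)\le rv_t^{\lambda/2}(r).
\]
So $S(2^{-k})$ holds for every $k$, and letting $k\to\infty$ gives $f(t)\in\KK_t$.

By Lemma \ref{stab} with $\tau=0$ and $\RR=0$, any two solutions agree for a short time. The solution constructed above satisfies (H1)--(H4) at every time in $(0,T)$, with no contact. So the argument can be restarted at any such time, and the solutions agree on $[0,T]$. This proves Theorem \ref{main}. \qed

\subsection{The initial velocity}\label{sH2}
We recall a result of Dong and Xu \cite[Theorem 1.1]{DX}, due in the H\"older case to Li and Vogelius \cite{LV}. Consider a uniformly elliptic equation $\nabla\cdot(A\nabla q+B)=0$, where $A$ and $B$ are Dini continuous on each of finitely many subdomains with $C^{1,\rm Dini}$ boundaries. Then $\nabla q$ is bounded and uniformly continuous on each subdomain, with interior bounds that do not depend on the distances between the boundaries.

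Suppose that $\Gamma_0$ and $\Sigma$ are $C^{1,\rm Dini}$ and that $\kappa^1,\kappa^2$ are Dini continuous. Lower $h$ slightly near the contact set, so that there is no contact, and apply this result to the pressure. As the displacement tends to zero, the velocities converge to $u_0$ in $L^2$. Hence $u_0$ is bounded near $\Gamma_0$ and uniformly continuous on its upper side. This gives (H2).

\section{Necessity of the hypotheses}\label{sneg}

In this section $d=1$ and we use Cartesian coordinates. Locally $u=\nabla^\perp\psi$, and $V$ is the derivative of $\psi$ along the interface.

\subsection{Oblique crossings}
We prove Theorem \ref{neg}(a). Place the crossing at the origin and let $\psi(0)=0$. The curl of \eqref{darcy} is
\[
\nabla\cdot\Big(\frac\mu\kappa\nabla\psi+g\rho\,e_1\Big)=0 .
\]
Since $V=z_t\cdot\nu$ is continuous, $\psi=V(0)s+o(s)$ on $\Gamma$, where $s$ is the signed arclength. Let $L$ and $L'$ be the tangent lines to $\Gamma$ and $\Sigma$ at the origin.

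We first recall the separation of variables at a junction; see \cite{Ke}. Each half-plane bounded by $L$ is cut by $L'$ into two sectors, of angles $\theta$ and $\pi-\theta$. In them $\mu/\kappa$ takes values $a_1\ne a_2$. A locally $H^1$ solution of the homogeneous equation in the half-plane that vanishes on $L$ is a sum of terms $r^{\lambda_k}\varphi_k$, where the $\varphi_k$ are the angular Dirichlet eigenfunctions. The exponents in $(0,\pi/\max(\theta,\pi-\theta))$, an interval that contains $1$, are the zeros of
\[
a_1\cot(\lambda\theta)+a_2\cot(\lambda(\pi-\theta)).
\]
This function decreases from $+\infty$ to $-\infty$ on the interval. At $\lambda=1$ it equals $(a_1-a_2)\cot\theta$, which is not zero and has opposite signs for the two half-planes. Therefore $1$ is not an exponent for either half-plane, and for one of them all exponents exceed $1$.

We claim that $M(r)=r^{-1}\sup_{B_r}|\psi|$ stays bounded as $r\to0$. If not, choose $r_k\to0$ such that $M(r_k)\to\infty$ and $M(r)\le M(r_k)$ for $r_k\le r\le r_0$. By the De Giorgi and Caccioppoli estimates, a subsequence of $\psi(r_k\,\cdot)/(r_kM(r_k))$ converges locally uniformly, and weakly in $H^1_{\rm loc}$. The limit $\psi_*$ solves the homogeneous equation in the four sectors, with the transmission conditions. It vanishes on $L$, grows at most linearly, and has $\sup_{B_1}|\psi_*|=1$. So it vanishes in the half-plane whose exponents exceed $1$. Its Cauchy data on $L$ then vanish, and it is zero in the other two sectors as well. This is a contradiction.

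Hence a subsequence of $\psi(r\,\cdot)/r$ converges to a solution $\psi_*$ of the full equation in the four sectors. It satisfies $|\psi_*(X)|\le C|X|$, and $\psi_*=V(0)s$ on $L$. Let $\mathbf t$ and $\mathbf t'$ be unit vectors along $L$ and $L'$. The linear function
\[
\psi_1(X)=V(0)\,\frac{X\cdot\mathbf t'}{\mathbf t\cdot\mathbf t'}
\]
has no flux through $L'$, so it is a solution in each half-plane. It has the same values as $\psi_*$ on $L$. The difference $\psi_*-\psi_1$ is $O(|X|)$ both at zero and at infinity. Since $1$ is not an exponent, $\psi_*=\psi_1$. The flux conditions across the two rays of $L$ now read
\[
\frac{\mu^2-\mu^1}{\kappa^i}\,V(0)\,\frac{\nu\cdot\mathbf t'}{\mathbf t\cdot\mathbf t'}+(\rho^2-\rho^1)g\,\nu_1=0,\qquad i=1,2 .
\]
Since $\kappa^1\neq\kappa^2$ and $\nu\cdot\mathbf t'\ne0$, we get $(\mu^2-\mu^1)V(0)=0$ and $(\rho^2-\rho^1)\nu_1=0$. \qed

\subsection{Advancing contact}
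We prove Theorem \ref{neg}(b). Suppose that a solution exists. Near the given point, write $\Gamma(t)$ and $\Sigma$ as graphs over their common tangent line. The difference $a(x,t)$ of the two graphs is $C^1$, and
\[
a(0,0)=a_x(0,0)=0,\qquad a_t(0,0)<0,\qquad a(\cdot,0)\ge0 .
\]
Moreover $a(\cdot,0)$ does not vanish identically near $0$. By the implicit function theorem, the zero set of $a$ is a $C^1$ graph $t=T(x)\ge0$, with $T(0)=0$ and $T\not\equiv0$ near $0$. So there are $x_k\to0$ with $T(x_k)>0$ and $T'(x_k)\neq0$.

At these points $a_x=-T'a_t$ is small and not zero, so the crossing is oblique. The values of $V$ and $\nu$ there tend to their initial values at the given point. This contradicts part (a). \qed

\begin{proof}[Proof of Corollary \ref{iff}]
Hypothesis (H2) holds by Section \ref{sH2}, so sufficiency follows from Theorem \ref{main}. Conversely, suppose that the set $\Gamma_0\cap\Sigma\cap\{V_0<0\}$ is not empty. It is closed, because $V_0$ does not vanish on the contact set. It is not all of $\Gamma_0$, because $\int V_0=0$. So it contains a boundary point of $\Gamma_0\cap\Sigma$, and Theorem \ref{neg}(b) applies.
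\end{proof}

\subsection{The Dini condition}
We prove Proposition \ref{dini} with a coefficient of Gilbarg--Serrin type \cite{GSe}. Let $\mu^1=\mu^2=1$ and $\rho^2>\rho^1$. Let $\Gamma_0$ be the graph of a smooth function $f_0\ge0$, $f_0\not\equiv0$, that vanishes for $|x_1|\le1$. In polar coordinates put
\[
\kappa^{-1}=I-\gamma(r)\,e_r\otimes e_r,\qquad\gamma(r)=\eta\,\omega(r)\vartheta(r).
\]
Here $\vartheta\ge0$ is a cutoff, equal to $1$ for $r\le1/2$ and to $0$ for $r\ge1$. For small $\eta$, $\kappa$ has modulus $\omega$ and \eqref{RT} holds.

In the unit disc $\partial_1\rho=0$, so $r(r\psi_r)_r+(1-\gamma)\psi_{\theta\theta}=0$. The zeroth Fourier mode of $\psi$ is constant. For small $\eta$, the maximum principle bounds the $k$-th mode by $Cr^{3k/4}$. Write the coefficient of $\cos\theta$ as $rY(r)$. Then
\[
\psi(r,0)-\psi(0)=rY(r)+O(r^{3/2}),\qquad(r^3Y')'=-\gamma\,rY .
\]
For $\eta=0$, $Y$ is the constant $V_0(0)$, which is positive by \eqref{images}. So $Y(1)>0$ for small $\eta>0$, and then $Y>0$ on $(0,1]$ by the maximum principle. Finite energy gives $r^3Y'\to0$ as $r\to0$. Therefore $Y$ is decreasing, and for $r\le1/2$
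\[
-r^3Y'(r)\ge Y(1)\int_0^r\gamma(s)s\,ds\ge c\,r^2\omega(r).
\]
Since $\omega$ is not Dini, $Y(r)\to\infty$ as $r\to0$. Thus $V_0=\partial_1\psi(\cdot,0)$ is unbounded, and $(P)$ has no solution. \qed

\end{document}
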